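\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathscr F}
\newcommand{\X}{\mathfrak X}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Contractive projections on Hardy spaces]{Contractive projections on Hardy spaces via square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

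\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fu, Guo, and Li that describes the contractive projections and the 1-complemented subspaces of $H^p(\T)$ for $1\leq p<\infty$, $p\neq 2$. By differentiating a square function inequality, we show that a contractive projection $P$ satisfies $fP(hg)=gP(hf)$ whenever $f,g$ lie in its range and $h\in H^\infty$. The description follows from this in three elementary steps. The argument is the same for every exponent, and it uses neither Fourier transforms of distributions nor Aleksandrov's theorem on conditional expectations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A \emph{contractive projection} on a Banach space is a linear operator $P$ with $P^2=P$ and $\|P\|=1$. Its range is called a \emph{1-complemented subspace}, and this subspace is \emph{nontrivial} if its dimension exceeds one. For $1\leq p<\infty$, $p\neq2$, the work of R.~G.~Douglas \cite{Do65} and T.~And\^o \cite{An66} shows that the contractive projections fixing the constants on the $L^p$-space of a probability measure are the conditional expectations.

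The Hardy spaces $H^p(\T)$ are not lattices, and their contractive projections were determined much later. F.~Lancien, B.~Randrianantoanina, and E.~Ricard \cite{LRR} proved that, for the same exponents, a nontrivial 1-complemented subspace of $H^p(\T)$ has infinite dimension. X.~Fu, K.~Guo, and D.~Li \cite{FGL} then found all such subspaces and the projections onto them, and so settled a question of P.~Wojtaszczyk. They studied the range $0<p<1$ in \cite{FGL25}.

The proof in \cite{FGL}, which is the only one we know of, has three stages. First, the projection is extended to a weighted conditional expectation. When $p$ is not an even integer, this uses the distributional Fourier transform of $|z|^{p-1}\sgn z$ and a lemma of Cram\'er--Wold type. Even exponents are reduced to $p=1$ by a separate argument involving positive maps. Second, the $\sigma$-algebra is identified by reduction to a theorem of A.~B.~Aleksandrov \cite{Al86}. Third, a generator of the range is built from its outer and inner factors, with the help of the Hilbert transform on $L^1$ and greatest common divisors of inner functions.

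\subsection{Main Results}

The purpose of this paper is to replace each of these stages by a short direct argument. We write $H^p=H^p(\T)$ and $L^p=L^p(\T,m)$, where $m$ is normalized Lebesgue measure, and we keep the notation of \cite{FGL}.

\begin{definition}\label{def}
Let $\X_p$ be the set of pairs $(\eta,\varphi)$ such that
\begin{enumerate}
\item $\eta$ is inner and $\eta(0)=0$;
\item $\varphi$ is a unit vector of $H^p$;
\item the inner factor $\xi$ and the outer factor $F$ of $\varphi$ satisfy
$$\xi F^{p/2}\in H^2\ominus\eta H^2.$$
\end{enumerate}
For such a pair, put $H^p_{\eta,\varphi}:=\{\varphi\cdot f\circ\eta: f\in H^p\}$, and let $\E_\varphi(\cdot|\eta)$ be the conditional expectation given $\eta$ for the probability measure $|\varphi|^pdm$.
\end{definition}

\begin{theorem}[{Fu--Guo--Li \cite[Theorem 1.2]{FGL}}]\label{main}
Let $1\leq p<\infty$, $p\neq2$. The contractive projections on $H^p$ of rank greater than one are exactly the operators
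$$P=\varphi\,\E_\varphi(\cdot/\varphi\,|\,\eta)\big|_{H^p},\qquad(\eta,\varphi)\in\X_p.$$
The nontrivial 1-complemented subspaces of $H^p$ are exactly the spaces $H^p_{\eta,\varphi}$ with $(\eta,\varphi)\in\X_p$.
\end{theorem}

Our proof starts from the following symmetry.

\begin{theorem}\label{sym}
Let $1\leq p<\infty$, $p\neq2$, and let $P$ be a contractive projection on $H^p$. Then
$$f\cdot P(hg)=g\cdot P(hf),\qquad\forall f,g\in\Ran P,\quad\forall h\in H^\infty.$$
\end{theorem}

The idea is as follows. Contractivity says that $\ol g|g|^{p-2}$ annihilates $\Ker P$ for $g\in\Ran P$. Differentiating this relation twice in $g$ would give Theorem \ref{sym}, but for small $p$ the resulting integrals need not converge. We therefore pass first to $\C^n$-valued functions, where $|g|^2$ is replaced by a sum of squares $S$. We are free to make $S$ dominate every element of $\Ran P$ that occurs in the computation, and then no problem of convergence arises.

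The same computation shows that $P$ is a weighted conditional expectation. The function $\eta$ is then, after normalization, the first nonconstant conditional expectation of a monomial. The function $\varphi$ is a normalized element of least norm in a coset of $\eta H^p$.

Several ingredients come from earlier work. The passage to $\C^n$-valued functions is the averaging argument of J.~Marcinkiewicz and A.~Zygmund \cite{MZ39}. Differentiating $\ol g|g|^{p-2}$ along the range is a classical method in $L^p$ (see \cite{BL74}), and contractive projections on Hilbert-valued $L^p$-spaces were studied by Y.~Raynaud \cite{Ra04}. For even $p$, polynomial expansion gives weighted orthogonality relations in \cite{LRR}, and it gives \cite[(3.4), (3.6)]{FGL}, which are the closest precedents of Lemma \ref{key} and Theorem \ref{sym}. What the weight $S$ adds is that this kind of argument now works for all $p\neq2$. We follow \cite{FGL} in dividing the necessity proof into three steps. The extension theorems of \cite{FGL} for general subspaces of $L^p(\mu)$ are neither used nor reproved here.

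Section 2 lists the textbook facts on which we rely. Theorem \ref{sym} is proved in Section 3, and Theorem \ref{main} in Section 4.

\medskip
\noindent{\bf Notation.} From now on $1\leq p<\infty$ and $p\neq2$. Integrals are taken over $\T$ unless indicated otherwise. All $\sigma$-algebras contain the $m$-null sets, and $\mathbf\Sigma(\mathcal G)$ is the one generated by a family $\mathcal G$ of functions. For a unit vector $\phi\in H^p$, we write $\E_\phi(\cdot|\F)$ for the conditional expectation given $\F$ with respect to $|\phi|^pdm$.

\section{Preliminaries}

\subsection{Hardy Spaces}

We identify functions in Hardy spaces with their analytic extensions to the unit disc $\D$. The following facts can be found in \cite{Du70}.
\begin{enumerate}
\item[(H1)] A nonzero function in $H^r$, $r>0$, is nonzero almost everywhere on $\T$.
\item[(H2)] Point evaluations on $H^p$ are bounded, uniformly on compact subsets of $\D$. Hence a bounded sequence in $H^p$ has a locally uniformly convergent subsequence. If a bounded sequence $(f_n)$ converges locally uniformly to $f$, then $f\in H^p$ and $\|f\|_p\leq\liminf\|f_n\|_p$.
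\item[(H3)] The polynomial multiples of an outer function in $H^r$, $1\leq r<\infty$, are dense in $H^r$.
\end{enumerate}

\subsection{Conditional Expectations}

Let $\mu$ be a probability measure with the same null sets as $m$. A conditional expectation $E=\E(\cdot|\F)$ for $\mu$ is a contractive projection on $L^r(\mu)$, $1\leq r\leq\infty$, and it commutes with complex conjugation. If $v\in L^1(\mu)$, $a,h\in L^\infty$, and $a$ is $\F$-measurable, then
$$E(av)=a\,Ev,\qquad\int Eh\cdot v\,d\mu=\int h\cdot Ev\,d\mu.$$
We use the functional monotone class theorem \cite[Theorem 2.12.9]{Bo07} in the following form.
\begin{enumerate}
\item[(MC)] Let $\mathcal B$ be a unital subalgebra of $L^\infty$ that is closed under conjugation. If $v\in L^1(\mu)$ and $\int vb\,d\mu=0$ for all $b\in\mathcal B$, then $\E(v|\mathbf\Sigma(\mathcal B))=0$.
\end{enumerate}

\subsection{Orthogonality in $L^p$}

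We need the usual first-order condition for a minimum of the norm, stated for $\C^n$-valued functions.

\begin{lemma}\label{first}
Let $k,g_1,\dots,g_n\in H^p$, with the $g_j$ not all zero, and put $S=\sum_j|g_j|^2$. If
$$\int S^{p/2}dm\leq\int\big(|g_1+\lambda k|^2+|g_2|^2+\dots+|g_n|^2\big)^{p/2}dm,\qquad\forall\lambda\in\C,$$
then $\int k\,\ol{g_1}\,S^{p/2-1}dm=0$.
\end{lemma}

\begin{proof}
By (H1), $S>0$ almost everywhere. As a function of real $\lambda$, the integrand on the right therefore has derivative $p\re(k\ol{g_1})S^{p/2-1}$ at $0$. For $|\lambda|\leq1$ its difference quotients are dominated by $p|k|(S^{1/2}+|k|)^{p-1}\in L^1$. So the derivative has integral zero. Replacing $k$ by $ik$ gives the imaginary part.
\end{proof}

\section{The Symmetry Theorem}

In this section, $P$ is a contractive projection on $H^p$ and $M=\Ran P$. The next lemma is the only place where the hypothesis $p\neq2$ enters.

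\begin{lemma}\label{key}
Let $g_1,\dots,g_n\in M$ be not all zero, and put $S=\sum_j|g_j|^2$. Let $W$ be the linear space of all $u\in M$ with $|u|^2/S\in L^\infty$. Then
\begin{equation}\label{four}
\int k\,u\,\ol{v\,g_j}\;S^{p/2-2}\,dm=0
\end{equation}
for all $k\in\Ker P$, $u,v\in W$, and $1\leq j\leq n$.
\end{lemma}

\begin{proof}
Let $\sigma$ be surface measure on the unit sphere of $\C^{n+1}$. By unitary invariance, there is a constant $c>0$ such that
$$\int_{|\zeta|=1}\Big|\sum_i\zeta_ix_i\Big|^pd\sigma(\zeta)=c\Big(\sum_i|x_i|^2\Big)^{p/2},\qquad\forall x\in\C^{n+1}.$$
Given $f_1,\dots,f_{n+1}\in H^p$, we integrate $\|\sum_i\zeta_iPf_i\|_p^p\leq\|\sum_i\zeta_if_i\|_p^p$ with respect to $\sigma$. This gives the Marcinkiewicz--Zygmund inequality
$$\int\Big(\sum_i|Pf_i|^2\Big)^{p/2}dm\leq\int\Big(\sum_i|f_i|^2\Big)^{p/2}dm.$$
We may assume that $j=1$. Apply the inequality to $(g_1+\lambda k,g_2,\dots,g_n,\sqrt t\,u)$, where $\lambda\in\C$ and $t\geq0$. Lemma \ref{first} yields
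$$\int k\,\ol{g_1}\,\big(S+t|u|^2\big)^{p/2-1}dm=0,\qquad\forall t\geq0.$$
Since $u\in W$, there is a constant $C$ with $S\leq S+t|u|^2\leq CS$ for $0\leq t\leq1$. For these $t$, the $t$-derivative of the integrand is thus dominated by a constant multiple of $|k|S^{(p-1)/2}$, which is integrable by H\"older's inequality. Taking the right derivative at $t=0$ and dividing by $p/2-1\neq0$, we get
$$\int k\,\ol{g_1}\,|u|^2S^{p/2-2}dm=0,\qquad\forall u\in W.$$
Polarization in $u$ gives \eqref{four}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
We may assume that $f\neq0$. The functions $k_1=hf-P(hf)$ and $k_2=hg-P(hg)$ belong to $\Ker P$, and
$$D:=fP(hg)-gP(hf)=k_1g-k_2f.$$
Use Lemma \ref{key} with $S=|f|^2+|g|^2+|P(hf)|^2+|P(hg)|^2$. Then
$$\int|D|^2S^{p/2-2}dm=\int(k_1g-k_2f)\,\ol{\big(fP(hg)-gP(hf)\big)}\,S^{p/2-2}dm=0,$$
because each of the four terms in the product is of the form \eqref{four}. Hence $D=0$ on $\T$. As $D\in H^{p/2}$, it also vanishes in $\D$.
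\end{proof}

Consider the unital algebra
$$\A:=\{a\in H^\infty: aM\subseteq M\}.$$
For nonzero $g\in M$, Lemma \ref{key} with $n=1$, $g_1=g$, $u=ag$, and $v=bg$ reads
\begin{equation}\label{ab}
\int\frac kg\;a\,\ol b\;|g|^pdm=0,\qquad\forall k\in\Ker P,\quad\forall a,b\in\A.
\end{equation}
Theorem \ref{sym} supplies elements of $\A$, by the standard power argument for multipliers (compare \cite[(3.8)]{FGL}).

\begin{corollary}\label{mult}
For every $h\in H^\infty$ there is $h^\sharp\in\A$ such that $P(hg)=h^\sharp g$ for all $g\in M$.
\end{corollary}

\begin{proof}
Fix a nonzero $f\in M$, and let $h^\sharp$ be the meromorphic function $P(hf)/f$. By Theorem \ref{sym}, $h^\sharp g=P(hg)\in M$ for all $g\in M$. By induction, $(h^\sharp)^nf\in M$ and $\|(h^\sharp)^nf\|_p\leq\|h\|_\infty^n\|f\|_p$. Evaluating at $z\in\D$, taking $n$th roots, and letting $n\to\infty$, we find that $|h^\sharp(z)|\leq\|h\|_\infty$ whenever $f(z)\neq0$. So the singularities of $h^\sharp$ are removable and $h^\sharp\in H^\infty$.
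\end{proof}

\section{Contractive Projections on $H^p$}

We begin by rewriting condition (3) of Definition \ref{def} without reference to a factorization.

\begin{lemma}\label{cond}
Let $\eta$ be inner with $\eta(0)=0$, and let $\varphi$ be a unit vector of $H^p$. Then $(\eta,\varphi)\in\X_p$ if and only if
\begin{equation}\label{orth}
\int\frac{\eta f}{\varphi}\,|\varphi|^pdm=0,\qquad\forall f\in H^p.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=\xi F$ as in Definition \ref{def}. The integral is a bounded functional of $f\in H^p$. If $f=qF$ with $q$ a polynomial, it equals the $H^2$ inner product $\langle\eta qF^{p/2},\xi F^{p/2}\rangle$. Now apply (H3) to $F\in H^p$ and to $F^{p/2}\in H^2$.
\end{proof}

The sufficiency is a computation of Fourier coefficients, as in \cite{FGL}.

\begin{theorem}[Sufficiency]\label{suff}
If $(\eta,\varphi)\in\X_p$, then $Q:=\varphi\E_\varphi(\cdot/\varphi|\eta)$ restricts to a contractive projection of $H^p$ onto $H^p_{\eta,\varphi}$, and this subspace is isometric to $H^p$.
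\end{theorem}

\begin{proof}
Put $d\mu=|\varphi|^pdm$. Taking $f=\eta^{n-1}\varphi$ in \eqref{orth} gives $\int\eta^nd\mu=0$ for $n\geq1$. So the image of $\mu$ under $\eta$ is $m$, and $Tv:=\varphi\cdot v\circ\eta$ is an isometry of $L^p$ into itself. It maps analytic polynomials into $H^p$, and hence $H^p_{\eta,\varphi}=T(H^p)\subseteq H^p$.

The operator $Q$ is a contractive projection of $L^p$ onto $T(L^p)$. In particular, it fixes $H^p_{\eta,\varphi}$. If $f\in H^p$ and $Qf=Tv$, then by \eqref{orth},
$$\int z^nv\,dm=\int\eta^n\,\E_\varphi(f/\varphi|\eta)\,d\mu=\int\frac{\eta^nf}{\varphi}\,d\mu=0,\qquad n\geq1.$$
Thus $v\in H^p$ and $Qf\in H^p_{\eta,\varphi}$.
\end{proof}

Both assertions of Theorem \ref{main} follow from Theorem \ref{suff} and its converse.

\begin{theorem}[Necessity]\label{nec}
Every contractive projection $P$ on $H^p$ of rank greater than one equals $\varphi\E_\varphi(\cdot/\varphi|\eta)|_{H^p}$ for some $(\eta,\varphi)\in\X_p$.
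\end{theorem}

For the rest of the paper we fix such a projection $P$. Let $M$ and $\A$ be as in Section 3, and put $\F:=\mathbf\Sigma(\A)$.

\subsection{Step I: The Conditional Expectation}

\begin{proposition}\label{step1}
Let $\phi$ be any unit vector of $M$, and let $E=\E_\phi(\cdot|\F)$. Then $E(H^\infty)\subseteq\A$, and
$$Pf=\phi\,E(f/\phi),\qquad\forall f\in H^p.$$
\end{proposition}

\begin{proof}
Put $d\mu=|\phi|^pdm$. The products $a\ol b$ with $a,b\in\A$ span a unital algebra that is closed under conjugation and generates $\F$. So \eqref{ab} and (MC) give
\begin{equation}\label{ker}
E(k/\phi)=0,\qquad\forall k\in\Ker P.
\end{equation}
For $h\in H^\infty$ and $g\in M$, Corollary \ref{mult} says that $(h-h^\sharp)g\in\Ker P$. Taking $g=\phi$, we obtain from \eqref{ker} that $Eh=h^\sharp\in\A$.

By \eqref{ker}, it remains to show that $u=g/\phi$ is $\F$-measurable for every nonzero $g\in M$. Apply \eqref{ab} with $k=(h-Eh)g$ and $a=b=1$:
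$$\int h\,|u|^pd\mu=\int Eh\cdot|u|^pd\mu=\int h\,E(|u|^p)\,d\mu,\qquad\forall h\in H^\infty.$$
The real measure $\big(|u|^p-E(|u|^p)\big)d\mu$ annihilates $z^n$ for all $n\geq0$, so it is zero. Hence $|u|$ is $\F$-measurable. Since $g+\phi$ and $g+i\phi$ belong to $M$, so are $|u+1|$ and $|u+i|$. The formulas
$$2\re u=|u+1|^2-|u|^2-1,\qquad 2\im u=|u+i|^2-|u|^2-1$$
complete the proof.
\end{proof}

The last paragraph adapts a device from \cite[Section 3]{LRR}, where a quotient $u$ is studied through $|u|$ and $|1+u|$.

\subsection{Step II: The Inner Function $\eta$}

We now prove directly the weighted form of Aleksandrov's theorem \cite{Al86} that we need (compare \cite[Theorem 4.9]{FGL}). If an inner function $\eta$ has a zero of order $d\geq1$ at the origin, then the unweighted conditional expectation of $z^d$ given $\eta$ is a multiple of $\eta$; see the proof of \cite[Theorem 3.3]{FGL25}. The following argument runs this observation backwards.

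\begin{proposition}\label{step2}
There is an inner function $\eta$ with $\eta(0)=0$ such that $\F=\mathbf\Sigma(\eta)$.
\end{proposition}

\begin{proof}
Let $E$ be as in Proposition \ref{step1}. Since $P$ has rank greater than one, so does $E$. The trigonometric polynomials are dense in $L^1(|\phi|^pdm)$ and $E$ commutes with conjugation, so there is a least $d\geq1$ for which $E(z^d)$ is nonconstant. Put
$$q:=E(z^d)-E(z^d)(0)\in\A\setminus\{0\}.$$

Let $a\in\A$ with $a(0)=0$. Then $\ol z^{\,d}a$ is the sum of a function in $H^\infty$ and a linear combination of $\ol z,\dots,\ol z^{\,d-1}$. The operator $E$ maps the first summand into $\A$ and the second to a constant. Hence $\ol{E(z^d)}\,a=E(\ol z^{\,d}a)\in\A$, and so
\begin{equation}\label{div}
\ol q\,a\in\A\qquad\text{whenever $a\in\A$ and $a(0)=0$.}
\end{equation}
In particular, $|q|^2$ is a real-valued function in $H^\infty$, and therefore a constant. Thus $\eta:=q/\|q\|_\infty\in\A$ is inner and $\eta(0)=0$.

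By \eqref{div}, every $a\in\A$ can be written as $a(0)+\eta a_1$ with $a_1\in\A$. Iterating, we obtain constants $c_j$ and functions $a_n\in\A$ with
$$a=c_0+c_1\eta+\dots+c_{n-1}\eta^{n-1}+\eta^na_n,\qquad n\geq1.$$
The terms on the right are orthogonal in $H^2$, so $\sum_jc_j\eta^j$ converges in $H^2$. Its sum differs from $a$ by an element of $\bigcap_n z^nH^2=\{0\}$. Hence every $a\in\A$ is $\mathbf\Sigma(\eta)$-measurable, and $\F=\mathbf\Sigma(\eta)$.
\end{proof}

\subsection{Step III: The Extremal Function $\varphi$}

Proposition \ref{step1} holds for every unit vector of $M$, so we only have to find one that satisfies \eqref{orth}. This is the first-order condition for a minimum problem of a classical type; see \cite[Chapter 8]{Du70}.

\begin{proof}[Proof of Theorem \ref{nec}]
By Propositions \ref{step1} and \ref{step2},
\begin{equation}\label{comm}
P(\eta f)=\eta Pf,\qquad\forall f\in H^p.
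\end{equation}
Choose a nonzero $g\in M$ whose order of vanishing at the origin is least. Then $g\notin\eta H^p$: otherwise $g=\eta f=\eta Pf$ for some $f\in H^p$, and $Pf\in M$ would vanish to a lower order. So the coset $g+\eta H^p$ does not contain $0$.

Take a sequence $g+\eta f_n$ whose norms tend to the infimum over this coset. The sequence $(f_n)$ is bounded in $H^p$, so (H2) provides an element $\psi$ of least norm in the coset. By \eqref{comm}, the contraction $P$ maps the coset into itself, and thus $P\psi$ also has least norm. The unit vector $\varphi:=P\psi/\|P\psi\|_p\in M$ therefore satisfies
$$\|\varphi\|_p\leq\|\varphi+\eta f\|_p,\qquad\forall f\in H^p.$$
Lemma \ref{first} with $n=1$ turns this into \eqref{orth}, and $(\eta,\varphi)\in\X_p$ by Lemma \ref{cond}. Finally, Proposition \ref{step1} with $\phi=\varphi$ gives $P=\varphi\E_\varphi(\cdot/\varphi|\eta)|_{H^p}$.
\end{proof}

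\end{document}
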